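\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\SSw}{\mathbf{S}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ph}{\varphi}
\newcommand{\law}{\xrightarrow{\mathrm{Law}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Skewness, negative kurtosis and thresholds]{Fourth Moment Theorems for homogeneous sums: skewness, negative kurtosis and thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

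\begin{abstract}
Let $X$ be centered, with unit variance and finite fourth moment. Nourdin, Peccati, Poly and Simone showed that, if $\E[X^3]=0$ and $\E[X^4]\ge3$, then normalized homogeneous sums of degree $d\ge2$ in independent copies of $X$ are asymptotically Gaussian exactly when their fourth moments tend to $3$, and that the convergence is then universal. We reach the same conclusions whenever
\[
\E[X^4]\ge 1+\E[X^3]^2+\min\Big\{1,\frac{\E[X^3]^2+4}{2d}\Big\}.
\]
Every law not carried by two points is thus covered in all large degrees, with a Wasserstein bound that is uniform in the degree. For zero skewness the condition reads $\E[X^4]\ge1+2/d$. It is necessary when $d=2$, and in no degree can the numerator $2$ be replaced by $1.78$. In the free setting we find the exact threshold: it is $3/2$ for $d=2$, $6/5$ for $d=3$, and $1$ for $d\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

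\subsection{Overview}

A \emph{Fourth Moment Theorem} reduces a central limit theorem to the convergence of a single moment. For homogeneous sums in independent copies of a standardized random variable $X$, the validity of such a reduction depends on the law of $X$. It holds for the Gaussian law \cite{NP05} and fails for the Rademacher law \cite{DK}. Nourdin, Peccati, Poly and Simone \cite{NPPS} established it, together with a \emph{universality} property, when $\E[X^3]=0$ and $\E[X^4]\ge3$. They also proved a free analogue, and asked how far the bounds on the fourth moment can be lowered.

We show that the phenomenon is much more widespread. What governs it is the distance from $X$ to the two-point laws, measured by the gap in Pearson's inequality:
\begin{equation}\label{e:delta}
\delta:=\E[X^4]-1-\E[X^3]^2=\E\big[(X^2-\E[X^3]X-1)^2\big]\ge0.
\end{equation}
This gap vanishes if and only if $X$ takes exactly two values. A gap of order $1/d$ turns out to be enough in degree $d$.

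\subsection{Goals}

We address three questions left open in \cite{NPPS,NPPS2}. Definitions are given in Section 2.

\begin{enumerate}
\item[\bf (I)] Can one dispense with the assumption $\E[X^3]=0$?
\item[\bf (II)] When $\E[X^3]=0$, how large must $\E[X^4]$ be? The threshold $r_d$ is located in $(3^{1/d},3]$ in \cite{NPPS}.
\item[\bf (III)] What is the corresponding threshold $s_d$ in free probability?
\end{enumerate}

Theorem \ref{main} answers {\bf (I)} positively whenever $\delta\ge1$, whenever $\E[X^4]\ge8d-2$, and for every law with $\delta>0$ once $d$ is large. For {\bf (II)}, Theorem \ref{threshold} gives
\[
r_2=2,\qquad 1+\frac{1.785}{d}<r_d\le1+\frac2d\quad(d\ge2).
\]
Question {\bf (III)} is settled by Theorems \ref{mainfree} and \ref{thresholdfree}. We do not determine $r_d$ exactly for $d\ge3$, and a bounded region of skewed laws near the two-point ones remains undecided in each degree (Remark \ref{open}).

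Our method is to expand the fourth moment of a homogeneous sum around the \emph{two-point law with the same skewness as $X$}, whereas \cite{NPPS} expands around the Gaussian law. The expansion is a polynomial in $\delta$ with non-negative coefficients. Its linear coefficient is, up to a factor of order $1/d$, the remainder that obstructs the Fourth Moment Theorem for two-point laws.

\subsection{Some history}

The following works are the closest to ours.

\begin{itemize}
\item[--] De Jong \cite{dJ} proved that the fourth moment criterion holds for any law, provided that the maximal influence of the variables tends to zero. Quantitative versions, all containing an influence term, are given in \cite{DP17,Do}. In the Gaussian case the proviso is superfluous \cite{NP05}, and the convergence is universal \cite{NPR}.

\item[--] Apart from the laws treated in \cite{NPPS,NPPS2}, the criterion is known for Poisson laws \cite{PZ}, on the whole Poisson chaos \cite{DP18,DVZ}, and for gamma laws \cite{ACP}. Koike \cite{Ko} gives high-dimensional versions for the laws of \cite{NPPS} and for Poisson and gamma laws. All these laws satisfy $\delta\ge2$, as does every infinitely divisible law with four moments. We know of no earlier example with $\E[X^4]<3$ in a degree $d\ge2$.

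\item[--] D\"obler and Krokowski \cite{DK} showed that, in each degree $d\ge2$, the criterion fails for the Rademacher law and for a suitable asymmetric two-point law.

\item[--] Lemma \ref{spectral} below is a form of the spectral identity that originates with Ledoux \cite{Le} (see also \cite{ACP}) and was adapted to discrete settings in \cite{DP18,DK,DVZ,Zh}. The exchangeable pair argument in Section 4.2 follows \cite{DP17,DVZ,Zh}. The regrouping used for Proposition \ref{energy} is a discrete relative of the estimate of the top chaos of a square in \cite{NP05}.

\item[--] The free Fourth Moment Theorem for semicircular variables is proved in \cite{KNPS}, and their universality in \cite{DN}. Our free results start from the fourth moment formula of \cite{NPPS}.
\end{itemize}

\subsection{Plan}

The main results are stated in Section 2. Section 3 develops the formulae and inequalities for fourth moments, from which the theorems are derived in Section 4. Section 5 is about thresholds.

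\section{Framework and main results}

\subsection{Admissible kernels}

We keep the terminology of \cite{NPPS} and write $[n]=\{1,\dots,n\}$.

\begin{defn}
An \emph{admissible kernel} of degree $d$ is a symmetric function $f:[n]^d\to\R$, for some $n$, which vanishes whenever two arguments coincide and satisfies $d!\sum f(i_1,\dots,i_d)^2=1$.
\end{defn}

In a sequence $(f_n)$ of kernels, the index sets may have arbitrary sizes. This changes nothing, since one can pad kernels with zeros and repeat terms.

\subsection{Main results in the commutative case}

Throughout, $X$ satisfies the following assumption, which does not restrict the third moment.

\smallskip
\begin{itemize}
\item[\bf (A)] $\E[X]=0$, $\E[X^2]=1$ and $\E[X^4]<\infty$.
\end{itemize}
\smallskip

We set
\[
\gamma=\E[X^3],\qquad m=\E[X^4],\qquad \delta=m-1-\gamma^2,\qquad \tau_d=\frac{\gamma^2+4}{2d}.
\]
Let $\X=(X_i)$ be independent copies of $X$, and let $\NN=(N_i)$ be independent copies of $N\sim\mathcal N(0,1)$. For admissible $f$, the homogeneous sum
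\[
Q_\X(f)=\sum_{i_1,\dots,i_d}f(i_1,\dots,i_d)X_{i_1}\cdots X_{i_d}
\]
is centered with unit variance. Its fourth cumulant is $\chi_4(Q_\X(f))=\E[Q_\X(f)^4]-3$.

\begin{defn}
For a sequence $(f_n)$ of admissible kernels of degree $d$, consider the relations
\[
\text{(i) } Q_\X(f_n)\law N,\qquad \text{(ii) } Q_\NN(f_n)\law N,\qquad \text{(iii) } \E[Q_\X(f_n)^4]\to3.
\]
The variable $X$ satisfies the $CFMT_d$ (commutative Fourth Moment Theorem) if (iii) always implies (i). It is $U_d$ (universal) if (i) always implies (ii).
\end{defn}

We shall use the following two published results.

\begin{thm}[See \cite{NP05} and \cite{NPR}]\label{known}
Let $(f_n)$ be admissible kernels of degree $d\ge2$. If $\E[Q_\NN(f_n)^4]\to3$, then {\rm(ii)} holds. If {\rm(ii)} holds, then {\rm(i)} holds for every centered $X$ with unit variance.
\end{thm}

Here is our main result.

\begin{thm}\label{main}
Let $d\ge2$, and let $X$ satisfy {\bf (A)} and at least one of the conditions
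\[
\text{\rm(a) } \delta\ge\tau_d,\qquad\quad \text{\rm(b) } \delta\ge1,\qquad\quad \text{\rm(c) } \gamma^2\ge8d-4.
\]
Then $\chi_4(Q_\X(f))\ge0$ for every admissible $f$ of degree $d$, and {\rm(i)}, {\rm(ii)}, {\rm(iii)} are equivalent for every sequence of such kernels. In particular, $X$ is $U_d$ and satisfies the $CFMT_d$.
\end{thm}

The hypothesis of \cite[Theorem 2.3]{NPPS} is the case $\gamma=0$, $\delta\ge2$.

\begin{cor}
Let $d\ge2$. A variable satisfying {\bf (A)} is $U_d$ and satisfies the $CFMT_d$ in each of the following cases:
\begin{enumerate}
\item $\E[X^3]=0$ and $\E[X^4]\ge1+2/d$;
\item $X$ takes more than two values and $d\ge(\gamma^2+4)/(2\delta)$;
\item $\E[X^4]\ge8d-2$, the third moment being arbitrary.
\end{enumerate}
\end{cor}

The first two cases fall under (a). In the third, (c) holds whenever (b) fails.

When the inequality in (a) is strict, we also have an explicit bound. Denote the $1$-Wasserstein distance by $d_W$.

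\begin{thm}\label{wass}
Let $d\ge2$, and let $X$ satisfy {\bf (A)} and $\delta>\tau_d$. For every admissible $f$ of degree $d$,
\[
d_W\big(Q_\X(f),N\big)\le2\sqrt{\frac{m+3}{\delta-\tau_d}}\;\sqrt{\E[Q_\X(f)^4]-3}.
\]
\end{thm}

The constant decreases with $d$. Hence, for any $X$ taking more than two values, (iii) implies (i) also along sequences whose degrees tend to infinity.

\subsection{Main results in the non-commutative case}

We refer to \cite{NS} for free probability. Let $Y$ be a bounded self-adjoint element of a tracial non-commutative probability space $(\mathcal A,\ph)$, subject to the following assumption.

\smallskip
\begin{itemize}
\item[\bf (B)] $\ph(Y)=0$ and $\ph(Y^2)=1$.
\end{itemize}
\smallskip

Then $\ph(Y^4)\ge1$, with equality only for the symmetric two-point law. Let $\Y=(Y_i)$ be free copies of $Y$, and let $\SSw$ be a sequence of free standard semicircular variables. Put
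\[
Q_\Y(f)=\sqrt{d!}\sum_{i_1,\dots,i_d}f(i_1,\dots,i_d)Y_{i_1}\cdots Y_{i_d}.
\]
Unlike \cite{NPPS}, we include the factor $\sqrt{d!}$, so that the variance is $1$. Free cumulants are denoted by $\kappa_p$; thus $\kappa_4(Y)=\ph(Y^4)-2$. Convergence in law means convergence of all moments, and $\mathcal S(0,1)$ is the standard semicircular law.

\begin{defn}
For a sequence $(f_n)$ of admissible kernels of degree $d$, consider the relations
\begin{gather*}
\text{(i)$'$ } Q_\Y(f_n)\law\mathcal S(0,1),\qquad \text{(ii)$'$ } Q_\SSw(f_n)\law\mathcal S(0,1),\\ \text{(iii)$'$ } \ph(Q_\Y(f_n)^4)\to2.
\end{gather*}
The variable $Y$ satisfies the $NCFMT_d$ if (iii)$'$ always implies (i)$'$. It is $FU_d$ (freely universal) if (i)$'$ always implies (ii)$'$.
\end{defn}

\begin{thm}[See \cite{KNPS} and \cite{DN}]\label{knownfree}
Let $(f_n)$ be admissible kernels of degree $d\ge2$. If $\ph(Q_\SSw(f_n)^4)\to2$, then {\rm(ii)$'$} holds. If {\rm(ii)$'$} holds, then {\rm(i)$'$} holds for every $Y$ satisfying {\bf (B)}.
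\end{thm}

The condition $\ph(Y^4)\ge2$ of \cite[Theorem 2.6]{NPPS} can be replaced by a necessary and sufficient one.

\begin{thm}\label{mainfree}
Set $s_2=3/2$, $s_3=6/5$, and $s_d=1$ for $d\ge4$. Let $d\ge2$ and let $Y$ satisfy {\bf (B)}. Then $Y$ is $FU_d$ and satisfies the $NCFMT_d$ if and only if $\ph(Y^4)>s_d$.
\end{thm}

\section{Combinatorial formulae for fourth moments}

\subsection{Preliminaries}

Fix an admissible kernel $f$ of degree $d\ge2$. For $S=\{i_1,\dots,i_d\}$ put $a_S=d!\,f(i_1,\dots,i_d)$, and for any set $S$ put $x_S=\prod_{i\in S}x_i$. Then $Q_\X(f)=q(\X)$, where
\[
q(x)=\sum_{|S|=d}a_Sx_S,\qquad \sum_{|S|=d} a_S^2=1.
\]
For $J\subset[n]$ define
\[
q_J(x)=\sum_{S\supset J}a_Sx_{S\setminus J},\qquad I_J=\sum_{S\supset J}a_S^2=\E[q_J(\X)^2].
\]
We write $q_i$ and $I_i$ when $J=\{i\}$. Note that $\sum_ix_iq_i=d\,q$ and $\sum_iI_i=d$. We also set $\cI=\sum_iI_i^2$.

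For a square integrable function $G$ of finitely many independent variables, $\Pi_kG$ denotes the component of order $k$ in its Hoeffding decomposition. These components are orthogonal. If $\E_i$ denotes integration in the $i$th variable, then
\begin{equation}\label{e:hoeff}
\sum_i(G-\E_iG)=\sum_kk\,\Pi_kG,\qquad \sum_i\|G-\E_iG\|_2^2=\sum_kk\,\|\Pi_kG\|_2^2.
\end{equation}

Finally, let $(Z_i^1,\dots,Z_i^k)$, $i\ge1$, be independent centered random vectors and let $p\ge2$. Then
\begin{equation}\label{e:hyper}
\Big\|\sum_{i_1<\dots<i_k}b(i_1,\dots,i_k)Z^1_{i_1}\cdots Z^k_{i_k}\Big\|_p\le C_{p,k}\,\|b\|_{\ell^2}\prod_{l=1}^k\sup_i\|Z^l_i\|_p .
\end{equation}
Indeed, the terms grouped according to $i_k$ are martingale differences $M_i$. The inequalities of Burkholder and Minkowski give $\|\sum M_i\|_p^2\le C_p\sum\|M_i\|_p^2$, and \eqref{e:hyper} follows by induction on $k$.

\subsection{Formulae in the commutative case}

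\begin{lem}\label{spectral}
Let $X$ satisfy {\bf (A)}, and let $Q=q(\X)$ be a homogeneous sum of degree $d\ge1$, not necessarily normalized. Then
\begin{equation}\label{e:spec}
(m+3)\sum_i\E[q_i(\X)^4]=\sum_{k=0}^{2d}(4d-3k)\|\Pi_k(Q^2)\|_2^2\le4d\,\E[Q^4].
\end{equation}
If $\E[Q^2]=1$, then
\begin{equation}\label{e:spec2}
\chi_4(Q)+\frac{m+3}{2d}\sum_i\E[q_i(\X)^4]=\frac3{2d}\sum_{k=1}^{2d-1}(2d-k)\|\Pi_k(Q^2)\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $Q=A_i+X_iB_i$, where $B_i=q_i(\X)$ and $(A_i,B_i)$ is independent of $X_i$. Since $Q^2-\E_i[Q^2]=2X_iA_iB_i+(X_i^2-1)B_i^2$, we have
\begin{align*}
\|Q^2-\E_i[Q^2]\|_2^2&=4\E[A_i^2B_i^2]+4\gamma\E[A_iB_i^3]+(m-1)\E[B_i^4],\\
\E[Q^3X_iB_i]&=3\E[A_i^2B_i^2]+3\gamma\E[A_iB_i^3]+m\E[B_i^4].
\end{align*}
Four times the second line minus three times the first equals $(m+3)\E[B_i^4]$. Sum over $i$, using $\sum_iX_iB_i=dQ$, \eqref{e:hoeff} and $\E[Q^4]=\sum_{k\le 2d}\|\Pi_k(Q^2)\|_2^2$. This gives \eqref{e:spec}. For \eqref{e:spec2}, write $4d-3k=3(2d-k)-2d$ and use $\Pi_0(Q^2)=1$.
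\end{proof}

Let $\xi$ be the centered random variable whose two values are the roots of $x^2=1+\gamma x$. Then $\E[\xi^2]=1$, $\E[\xi^3]=\gamma$ and $\E[\xi^4]=1+\gamma^2$. Let $\bxi$ be a sequence of independent copies of $\xi$. For functions of $\bxi$, the operator $\Pi_k$ is the projection on the span of the orthonormal products $\xi_T$ with $|T|=k$. Set
\[
P=q(\bxi),\qquad c_j=\sum_{|J|=j}\E[q_J(\bxi)^4],\qquad p_k=\|\Pi_k(P^2)\|_2^2,\qquad L=\sum_{k=1}^{2d-1}p_k .
\]
These quantities depend on $f$ and $\gamma$ only. Homogeneous sums of different degrees are orthogonal, so $\E[P^2\xi_i]=\gamma I_i$. Together with Jensen's inequality, this yields
\begin{equation}\label{e:low}
L\ge p_1=\gamma^2\cI,\qquad c_1\ge\cI,\qquad c_2\ge\max_{|J|=2}I_J^2 .
\end{equation}

\begin{prop}\label{formula}
If $X$ satisfies {\bf (A)}, then
\begin{equation}\label{e:exp}
\E[Q_\X(f)^4]=\sum_{j=0}^d\delta^jc_j,\qquad \sum_i\E[q_i(\X)^4]=\sum_{j=1}^dj\,\delta^{j-1}c_j,
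\end{equation}
and
\begin{equation}\label{e:key}
\chi_4(Q_\X(f))=\frac3{2d}\sum_{k=1}^{2d-1}(2d-k)p_k+(\delta-\tau_d)\,c_1+\sum_{j=2}^d\delta^jc_j .
\end{equation}
\end{prop}

\begin{proof}
We have $\E[X_{S_1}X_{S_2}X_{S_3}X_{S_4}]=\prod_i\E[X^{n_i}]$, where $n_i$ counts the sets $S_l$ containing $i$. The moments of $X$ and $\xi$ agree up to order three, and $\E[X^4]=\E[\xi^4]+\delta$. Expanding the factors with $n_i=4$, we obtain
\[
\E[X_{S_1}X_{S_2}X_{S_3}X_{S_4}]=\sum_{J\subset S_1\cap S_2\cap S_3\cap S_4}\delta^{|J|}\,\E[\xi_{S_1\setminus J}\,\xi_{S_2\setminus J}\,\xi_{S_3\setminus J}\,\xi_{S_4\setminus J}].
\]
Summing against $a_{S_1}a_{S_2}a_{S_3}a_{S_4}$ gives the first identity in \eqref{e:exp}. The same computation for each $q_i$ gives the second.

Now apply \eqref{e:spec2} to $P$. As $\E[\xi^4]+3=\gamma^2+4$, it reads
\begin{equation}\label{e:two}
c_0-3+\tau_d\,c_1=\frac3{2d}\sum_{k=1}^{2d-1}(2d-k)p_k .
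\end{equation}
Substituting this expression for $c_0$ in \eqref{e:exp} proves \eqref{e:key}.
\end{proof}

For large skewness we need a second estimate, in which $\gamma$ does not appear explicitly.

\begin{prop}\label{energy}
We have $\sum_{j=0}^dc_j\ge3+L$.
\end{prop}

\begin{proof}
Let $t_j=\sum_{|J|=j}\|\Pi_{2d-2j}(q_J(\bxi)^2)\|_2^2$. Clearly $c_0=1+L+t_0$, and $c_j\ge t_j$ for all $j$. Since $2d-2>0$, we may also keep the constant components of the $q_i(\bxi)^2$, which gives $c_1\ge t_1+\cI$. It therefore suffices to show that $\sum_jt_j\ge2-\cI$.

Let $|J|=j$ and $|V|=2d-2j$. The coefficient of $\xi_V$ in $q_J(\bxi)^2$ is the sum of $a_Sa_T$ over the pairs with $S\cap T=J$ and $S\triangle T=V$. Indeed, pairs with a larger intersection produce only terms of lower order. Prescribing $S\cap T$ and $S\triangle T$ amounts to prescribing the vector $1_S+1_T$. Hence
\[
\sum_{j=0}^dt_j=\sum_{1_S+1_T=1_{S'}+1_{T'}}a_Sa_Ta_{S'}a_{T'}=\sum_{w\in\{-1,0,1\}^n}\Big(\sum_{1_S-1_{S'}=w}a_Sa_{S'}\Big)^2,
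\]
where the constraint has been rewritten as $1_S-1_{S'}=1_{T'}-1_T$. The vector $w=0$ contributes $1$. The vectors with $2d$ non-zero entries correspond bijectively to the pairs of disjoint sets $(S,S')$. They contribute
\[
\sum_{S\cap S'=\emptyset}a_S^2a_{S'}^2\ge\sum_{S,S'}\big(1-|S\cap S'|\big)a_S^2a_{S'}^2=1-\cI .
\]
All other terms are non-negative.
\end{proof}

Combining the two propositions handles very skewed laws, including two-point ones.

\begin{prop}\label{skew}
If $\gamma^2\ge8d-4$, then $c_0-3\ge L/27$.
\end{prop}

\begin{proof}
Put $\theta=4/(\gamma^2+4)\le1/(2d)$. Apply the inequality in \eqref{e:spec} to $q_J(\bxi)$, which has degree $d-j$, and sum over $|J|=j$. This gives $(j+1)c_{j+1}\le\theta(d-j)c_j$ for $j<d$. By induction, $c_j\le\binom dj\theta^jc_1/(d\theta)$ for $j\ge1$. Since $\tau_d=2/(d\theta)$ and $(1+\theta)^d-1\le e^{1/2}-1<13/20$,
\[
\sum_{j=1}^dc_j\le\frac{(1+\theta)^d-1}{2}\,\tau_d\,c_1\le\frac{13}{40}\,\tau_d\,c_1 .
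\]
By \eqref{e:two}, $\tau_dc_1\le3L-(c_0-3)$. Proposition \ref{energy} now yields
\[
c_0-3\ge L-\frac{13}{40}\big(3L-(c_0-3)\big),
\]
which is the claim.
\end{proof}

\subsection{Formulae in the non-commutative case}

Let $h=\sqrt{d!}\,f$. For $0\le r\le d-1$ and $u,v\in[n]^{d-r}$, define
\begin{gather*}
G_r(u,v)=\sum_{w\in[n]^r}h(u,w)h(v,w),\\
K_r=\sum_{u,v}G_r(u,v)^2,\qquad D_r=\sum_{u,v:\ u_1=v_1}G_r(u,v)^2 .
\end{gather*}
In this notation, the semicircular fourth moment formula of \cite{KNPS} and \cite[Proposition 3.2]{NPPS} state that, under {\bf (B)},
\begin{equation}\label{e:free}
\kappa_4(Q_\SSw(f))=\sum_{r=1}^{d-1}K_r,\qquad
\kappa_4(Q_\Y(f))=\sum_{r=1}^{d-1}K_r+\kappa_4(Y)\sum_{r=0}^{d-1}D_r .
\end{equation}
To allow $\kappa_4(Y)<0$, we must compare the two sums. Put $\lambda_d=1/(2-s_d)$, that is, $\lambda_2=2$, $\lambda_3=5/4$, and $\lambda_d=1$ for $d\ge4$.

\begin{prop}\label{compare}
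For every admissible $f$ of degree $d\ge2$,
\[
\sum_{r=0}^{d-1}D_r\le\lambda_d\sum_{r=1}^{d-1}K_r .
\]
\end{prop}

\begin{proof}
For any real matrix $M$, the matrices $MM^{\top}$ and $M^{\top}M$ have the same Hilbert--Schmidt norm. Applying this to $h$ and to its sections $h(i,\cdot)$, we get
\begin{equation}\label{e:sym}
K_r=K_{d-r}\quad(1\le r\le d-1),\qquad D_r=D_{d-1-r}\quad(0\le r\le d-1).
\end{equation}
By symmetry of $h$, the constraint $u_1=v_1$ in $D_r$ may be replaced by $u_1=v_l$, for any $l\le d-r$. On the support of $G_r$ the entries of $v$ are distinct, so these $d-r$ constraints are mutually exclusive. Using \eqref{e:sym} for the second inequality, we find
\begin{equation}\label{e:DK}
D_r\le\frac{K_r}{d-r}\quad(1\le r\le d-1),\qquad D_r\le\frac{K_{r+1}}{r+1}\quad(0\le r\le d-2).
\end{equation}
In particular $D_0\le K_1$ and $D_{d-1}\le K_{d-1}$, which settles the case $d=2$. For $d=3$ we add $D_1\le K_1/2=(K_1+K_2)/4$. For $d\ge4$, \eqref{e:DK} gives
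\[
D_1\le\frac{K_2}2,\qquad D_{d-2}\le\frac{K_{d-2}}2,\qquad D_r\le\frac{K_r+K_{r+1}}2\quad(2\le r\le d-3).
\]
Adding these, we get $D_1+\dots+D_{d-2}\le K_2+\dots+K_{d-2}$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

Write $\chi=\chi_4(Q_\X(f))$. The letter $C$ denotes constants that depend only on $d$ and on the law of $X$.

\medskip
\underline{Step 1}. We prove that $\chi\ge0$, and that $\max_iI_i\to0$ whenever $\chi\to0$.

Under (a), every term in \eqref{e:key} is non-negative, and \eqref{e:low} gives
\[
\chi\ge(\gamma^2+\delta-\tau_d)\,\cI .
\]
Under (b), \eqref{e:exp} and Proposition \ref{energy} give $\chi\ge L\ge\gamma^2\cI$. Under (c), \eqref{e:exp} and Proposition \ref{skew} give $\chi\ge c_0-3\ge\gamma^2\cI/27$. When $\gamma=0$, condition (b) implies (a). So the claim is proved, except when $\gamma=0$ and $\delta=\tau_d=2/d$.

In this remaining case $\xi$ is a Rademacher variable, and \eqref{e:key} shows that $L+c_2\le C\chi$. Fix $i$. The variable $q_i(\bxi)^2$ has mean $I_i$ and no component of order above $2d-2$. By Cauchy--Schwarz and \eqref{e:hyper},
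\begin{equation}\label{e:a}
\E[q(\bxi)^2q_i(\bxi)^2]\le I_i+\sqrt L\,\|q_i(\bxi)^2\|_2\le I_i+C\sqrt L .
\end{equation}
Next, replace the $\xi_j$ by the $N_j$, one at a time. As a polynomial in $x_j$, the product $q^2q_i^2$ has degree at most four. The coefficient of $x_j^4$ is $q_j^2\,q_{\{i,j\}}^2$ if $j\ne i$, and $0$ if $j=i$. The first three moments of $\xi$ and $N$ agree, so by \eqref{e:hyper} and \eqref{e:low},
\begin{equation}\label{e:b}
\big|\E[q(\bxi)^2q_i(\bxi)^2]-\E[q(\NN)^2q_i(\NN)^2]\big|\le C\sum_{j\ne i}I_jI_{\{i,j\}}\le C\sqrt{c_2}.
\end{equation}
If $A$ and $B$ belong to Wiener chaoses of positive orders, then $\E[A^2B^2]\ge\E[A^2]\E[B^2]$ (see \cite[Section 3]{NR}) and $\E[B^4]\ge3\E[B^2]^2$ (see \cite[Section 5.2]{NPbook}). Writing $q(\NN)=A+N_iB$ with $B=q_i(\NN)$, we obtain
\begin{equation}\label{e:c}
\E[q(\NN)^2q_i(\NN)^2]=\E[A^2B^2]+\E[B^4]\ge(1-I_i)I_i+3I_i^2 .
\end{equation}
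Relations \eqref{e:a}--\eqref{e:c} give $2I_i^2\le C(\sqrt L+\sqrt{c_2})\le C\sqrt\chi$. This completes Step 1.

\medskip
\underline{Step 2}: (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). In $\E[q(\X)^4]$, replace the $X_i$ by the $N_i$, one at a time. The $i$th replacement changes the expectation by
\[
-4\gamma\,\E[A_iB_i^3]-(m-3)\E[B_i^4],
\]
where $A_i$ and $B_i$ are the values of $q-x_iq_i$ and $q_i$ at the current mixed sequence. By \eqref{e:hyper}, $\|A_i\|_4\le C$ and $\|B_i\|_4\le C\sqrt{I_i}$. Therefore
\[
\big|\E[Q_\X(f)^4]-\E[Q_\NN(f)^4]\big|\le C\sum_iI_i^{3/2}\le C\max_i\sqrt{I_i}.
\]
By Step 1, (iii) implies $\E[Q_\NN(f_n)^4]\to3$. Theorem \ref{known} then gives (ii), and also the implication (ii) $\Rightarrow$ (i).

\medskip
\underline{Step 3}: (i) $\Rightarrow$ (iii). We check that the variables $Q_\X(f)^4$ are uniformly integrable, using no moment of $X$ beyond the fourth. Given $\varepsilon\in(0,1)$, truncation gives $X_i=X_i'+X_i''$, where both terms are centered functions of $X_i$, the $X_i'$ are uniformly bounded, and $\|X_i''\|_4\le\varepsilon$. For $i_1<\dots<i_d$,
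\[
X_{i_1}\cdots X_{i_d}-X'_{i_1}\cdots X'_{i_d}=\sum_{l=1}^dX'_{i_1}\cdots X'_{i_{l-1}}X''_{i_l}X_{i_{l+1}}\cdots X_{i_d}.
\]
By \eqref{e:hyper}, $\sup_f\|Q_\X(f)-Q_{\X'}(f)\|_4\le C\varepsilon$ and $\sup_f\|Q_{\X'}(f)\|_6<\infty$. As $\varepsilon$ is arbitrary, uniform integrability follows. \qed

\subsection{Proof of Theorem \ref{wass}}

Put $Q=Q_\X(f)$, $\chi=\chi_4(Q)$ and $\beta=d^{-1}\sum_i\E[q_i(\X)^4]$. By \eqref{e:exp} and \eqref{e:key},
\begin{equation}\label{e:beta}
\beta\le\sum_{j=1}^d\delta^{j-1}c_j\le\frac{\chi}{\delta-\tau_d}.
\end{equation}
Let $Q^{(i)}$ be obtained from $Q$ by replacing $X_i$ with an independent copy, and set $\Delta_i=Q^{(i)}-Q$. Then
\[
\sum_i\E[\Delta_i\mid\X]=-dQ,\qquad\sum_i\E[\Delta_i^2]=2d,\qquad\sum_i\E[\Delta_i^4]=2(m+3)d\beta .
\]
Since $\Delta_i^2=(Q^{(i)})^2-Q^2-2Q\Delta_i$, relation \eqref{e:hoeff} shows that
\[
\Gamma:=\frac1{2d}\sum_i\E[\Delta_i^2\mid\X]=\sum_{k=0}^{2d}\Big(1-\frac k{2d}\Big)\Pi_k(Q^2).
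\]
Thus $\E[\Gamma]=1$. Using $(1-k/2d)^2\le1-k/2d$ and \eqref{e:spec2}, we get
\[
\Var(\Gamma)\le\frac\chi3+\frac{(m+3)\beta}6 .
\]

By Stein's method \cite[Lemma 2.4]{CGS}, $d_W(Q,N)$ is at most the supremum of $|\E[\psi'(Q)-Q\psi(Q)]|$ over the functions $\psi$ with $\|\psi'\|_\infty\le\sqrt{2/\pi}$ and $\|\psi''\|_\infty\le2$. Each pair $(Q,Q^{(i)})$ is exchangeable, whence
\[
\E[Q\psi(Q)]=\frac1{2d}\sum_i\E\big[\Delta_i\big(\psi(Q^{(i)})-\psi(Q)\big)\big].
\]
Taylor's formula and the Cauchy--Schwarz inequality now give
\begin{align*}
d_W(Q,N)&\le\sqrt{\tfrac2\pi\Var(\Gamma)}+\frac1{2d}\sum_i\E|\Delta_i|^3\\
&\le\sqrt{\tfrac2\pi\Var(\Gamma)}+\sqrt{(m+3)\beta}\;\le\;\frac12\sqrt\chi+\frac43\sqrt{(m+3)\beta}.
\end{align*}
We conclude by \eqref{e:beta}, since $(m+3)/(\delta-\tau_d)\ge1$. \qed

\subsection{Proof of Theorem \ref{mainfree}: sufficiency}

The hypothesis $\ph(Y^4)>s_d$ means that $1+\lambda_d\kappa_4(Y)>0$. By \eqref{e:free} and Proposition \ref{compare},
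\[
\kappa_4(Q_\Y(f))\ge\min\{1,\,1+\lambda_d\kappa_4(Y)\}\;\kappa_4(Q_\SSw(f))\ge0 .
\]
So (iii)$'$ implies $\ph(Q_\SSw(f_n)^4)\to2$, and Theorem \ref{knownfree} gives (iii)$'$ $\Rightarrow$ (ii)$'$ $\Rightarrow$ (i)$'$. The implication (i)$'$ $\Rightarrow$ (iii)$'$ holds by definition. Necessity is proved in Theorem \ref{thresholdfree}. \qed

\section{On the value of the thresholds}

\subsection{The classical case}

Fix $d\ge2$ and $\gamma\in\R$. Consider the set of those $m\ge1+\gamma^2$ such that
\[
\sum_{j=0}^d(m-1-\gamma^2)^jc_j\ge3\quad\text{for every admissible $f$ of degree $d$}.
\]
It is non-empty by Proposition \ref{energy}, and it is a closed half-line because $c_j\ge0$. Call it $[r_d(\gamma),\infty)$. By part (1) below, $r_d(0)$ is the threshold $r_d$ of \cite[Theorem 5.1]{NPPS}, whose existence was obtained there among laws assumed to be $U_d$.

\begin{thm}\label{threshold}
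Let $d\ge2$.
\begin{enumerate}
\item Let $X$ satisfy {\bf (A)}, with $\E[X^3]=\gamma$. If $\E[X^4]>r_d(\gamma)$, then $X$ is $U_d$ and satisfies the $CFMT_d$. If $\E[X^4]<r_d(\gamma)$, then $X$ does not satisfy the $CFMT_d$.
\item We have $r_2(0)=2$ and
\[
1+\frac{8\log(5/4)}d\le1+8\big((5/4)^{1/d}-1\big)\le r_d(0)\le1+\frac2d .
\]
\end{enumerate}
\end{thm}

\begin{proof}
\underline{Step 1}. Suppose that $m>r_d(\gamma)$. By \eqref{e:exp} and \eqref{e:low},
\[
\chi_4(Q_\X(f))\ge(m-r_d(\gamma))\,c_1\ge(m-r_d(\gamma))\,\cI .
\]
Steps 2 and 3 of Section 4.1 then apply without change.

Suppose that $m<r_d(\gamma)$. Then some normalized homogeneous sum $F$ of degree $d$ has $\chi_4(F)<0$. Let $G$ be the product of $d$ normalized sums, each made of $k$ new copies of $X$. Since $\E[G^4]=(3+(m-3)/k)^d$, we have $\chi_4(G)>0$ for large $k$. Choose $a,b>0$ with $a^2+b^2=1$ and $a^4\chi_4(F)+b^4\chi_4(G)=0$. The normalized homogeneous sum $aF+bG$ has fourth moment $3$. It is not Gaussian, since otherwise $F$ would be Gaussian by Cram\'er's decomposition theorem. A constant sequence thus violates the $CFMT_d$.

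\medskip
\underline{Step 2}. The upper bound in (2) follows from \eqref{e:key}. For the lower bounds, let $V_1,\dots,V_d$ be independent vectors in $\R^k$ whose coordinates are independent copies of $X$. Then $\E|V_l|^4=k(k+m-1)$. Recall that, if $u$ is uniform on the unit sphere of $\R^k$, the mean of $\langle u,w\rangle^4$ is $3|w|^4/(k(k+2))$.

Let $d=2$. For every orthogonal matrix $O$, the variable $k^{-1/2}\langle V_1,OV_2\rangle$ is a normalized homogeneous sum. The Haar average of its fourth moment is
\[
\frac{3(k+m-1)^2}{k(k+2)} .
\]
If $m<2$, this is smaller than $3$ for large $k$. Hence $r_2(0)\ge2$.

\medskip
\underline{Step 3}. For general $d$, take $k=8$ and identify $\R^8$ with the octonions. Their product is bilinear and satisfies $|xy|=|x||y|$ (see \cite{Ba}). Define $W_1=V_1$ and $W_l=W_{l-1}V_l$. For a unit vector $u$, put
\[
F_u=8^{-(d-1)/2}\langle u,W_d\rangle,
\]
which is a homogeneous sum of degree $d$. Left multiplication by $W_{d-1}$ is $|W_{d-1}|$ times an orthogonal map. Conditioning on $W_{d-1}$ therefore gives $\E[F_u^2]=8^{-(d-1)}\E|W_{d-1}|^2=1$. The average of $\E[F_u^4]$ over $u$ equals
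\[
\frac3{80}\,\frac{\big(8(m+7)\big)^d}{64^{\,d-1}}=\frac{12}5\Big(1+\frac{m-1}8\Big)^d .
\]
This is smaller than $3$ when $m<1+8((5/4)^{1/d}-1)$, and then $\chi_4(F_u)<0$ for some $u$. The first inequality in (2) follows from $e^t-1\ge t$.
\end{proof}

\begin{rmk}
Together, Theorems \ref{main} and \ref{threshold} decide all degrees for some familiar laws. The standardized uniform law has $m=9/5$, and satisfies the $CFMT_d$ if and only if $d\ge3$. The standardized arcsine law has $m=3/2$, and satisfies it if and only if $d\ge4$, because $r_3(0)>1.61$. Among the laws with $\E[X^3]=0$, the $CFMT_2$ holds if and only if $\E[X^4]\ge2$.
\end{rmk}

\begin{rmk}
Condition (b) cannot be replaced by $\E[X^4]\ge2$. Take $d=2$ and $n=5$, with $a_S=10^{-1/2}$ on the sides of a pentagon and $a_S=-10^{-1/2}$ on its diagonals. Expanding $P^2$ gives
\[
p_1=\tfrac45\gamma^2,\qquad p_2=\tfrac1{10}(\gamma^2-2)^2,\qquad p_3=\tfrac25\gamma^2,\qquad p_4=\tfrac15,
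\]
so that $\E[P^4]=(\gamma^2+4)^2/10$. The two-point law with $\gamma=1$ has $m=2$ and $\E[P^4]=5/2$. It therefore fails the $CFMT_2$.
\end{rmk}

\begin{rmk}\label{open}
Two problems remain. The first is the exact value of $r_d(0)$ for $d\ge3$: we only know that $1.785<d\,(r_d(0)-1)\le2$. The second is to describe the threshold inside the bounded region $\{\gamma^2<8d-4,\ \delta<\min(1,\tau_d)\}$. In particular, we do not know whether $\E[X^4]\ge3$ suffices for every skewness and every degree.
\end{rmk}

\subsection{The free case}

The next statement completes the proof of Theorem \ref{mainfree}.

\begin{thm}\label{thresholdfree}
Let $d\ge2$ and let $Y$ satisfy {\bf (B)}. If $\ph(Y^4)=s_d$, then $Y$ cannot both be $FU_d$ and satisfy the $NCFMT_d$. If $\ph(Y^4)<s_d$, then $Y$ does not satisfy the $NCFMT_d$.
\end{thm}

\begin{proof}
For the first assertion, it suffices to exhibit kernels for which (iii)$'$ holds and (ii)$'$ fails.

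\medskip
\underline{Step 1}. Let $d\in\{2,3\}$. Let $f^*$ be the admissible kernel that equals $1/d!$ on the permutations of $(1,\dots,d)$ and vanishes elsewhere. For this kernel, $G_r(u,v)=0$ unless $v$ is a rearrangement of $u$. Equality thus holds in \eqref{e:DK}, and hence in Proposition \ref{compare}. Consequently
\begin{equation}\label{e:star}
\kappa_4(Q_\Y(f^*))=\big(1+\lambda_d\kappa_4(Y)\big)\,\kappa_4(Q_\SSw(f^*)),\qquad\kappa_4(Q_\SSw(f^*))>0 .
\end{equation}
When $\ph(Y^4)=s_d$, the constant sequence $f^*$ has the required property.

\medskip
\underline{Step 2}. Let $d\ge4$ and $\ph(Y^4)=1$, so that $\kappa_4(Y)=-1$. Take $n$ sets of size $d$ that all contain $1$ and are otherwise disjoint. Let $f_n$ be the admissible kernel that is a positive constant on the orderings of these sets and vanishes elsewhere. On its support, $h^2=1/(n\,d!)$.

Two distinct points lie in at most one of the sets. It follows that $G_{d-1}$ is diagonal, and by \eqref{e:sym},
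\[
K_1=K_{d-1}=D_{d-1}=D_0\ge G_{d-1}(1,1)^2=d^{-2}.
\]
For the same reason, when $2\le r\le d-2$ the matrix $G_r$ has $O(n)$ non-zero entries, each of size $O(1/n)$. Hence $D_r\le K_r=O(1/n)$ for these $r$, and also $D_1=D_{d-2}=O(1/n)$. By \eqref{e:free}, $\kappa_4(Q_\Y(f_n))\to0$, while $\kappa_4(Q_\SSw(f_n))\ge2d^{-2}$.

\medskip
\underline{Step 3}. Let $\ph(Y^4)<s_d$, which forces $d\in\{2,3\}$. By \eqref{e:star}, the sum $F=Q_\Y(f^*)$ has $\kappa_4(F)<0$.

Replace each of the $d$ variables of $F$ by a normalized sum of $k$ new free copies of $Y$. This produces a homogeneous sum $H$ with an admissible kernel. By the free central limit theorem \cite[Lecture 8]{NS}, $H$ converges in law to $Q_\SSw(f^*)$ as $k\to\infty$. The cumulant $\kappa_6(Q_\SSw(f^*))$ is a sum over the non-crossing pairings that connect the six factors \cite[Theorem 11.12]{NS}, and each term is non-negative because $f^*\ge0$. The pairing that joins cyclically consecutive factors by $1$ and $d-1$ strands, alternately, contributes $\operatorname{tr}(G_{d-1}^3)>0$. We may therefore fix $k$ so that $\kappa_4(H)>0$ and $\kappa_6(H)>0$.

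Let $F_1,\dots,F_M$ be copies of $F$ built on new free variables. Choose $c>0$ with $c^4\kappa_4(F)+\kappa_4(H)=0$, and set
\[
Z=H+cM^{-1/4}(F_1+\dots+F_M).
\]
Free cumulants are additive, so $\kappa_4(Z)=0$ and
\[
\kappa_6(Z)=\kappa_6(H)+c^6M^{-1/2}\kappa_6(F),
\]
which is positive for large $M$. After normalization, $Z$ is a homogeneous sum with fourth moment $2$ that is not semicircular.
\end{proof}

\begin{rmk}
In \cite[Theorem 5.2]{NPPS}, the free threshold is stated to lie in $(1,2]$. Theorem \ref{mainfree} shows that the value $1$ has to be allowed: it is the true value in every degree $d\ge4$.
\end{rmk}

\end{document}
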